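# A Maruyama theorem for nonlinear stochastic heat equations with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stochastic heat equation driven by Gaussian noise that is white in time and has spatial spectral measure $\mu$. The coefficients are only Borel measurable, and the spatial correlation may be signed. A solution with constant initial data that is unique in law is spatially ergodic if $\mu$ has no atoms, mixing of all orders if $\mu$ is Rajchman, and of completely positive entropy if $\mu$ is absolutely continuous. Under a nondegeneracy condition, each hypothesis on $\mu$ is also necessary, even for the solution at a single time. Without uniqueness, the ergodic components of a stationary solution are again solutions when $\mu$ has no atoms. We also settle a conjecture on the spatial ergodicity of invariant measures.

## 1. Introduction

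Consider

$$\partial_tu=\tfrac12\Delta u+b(u)+\sigma(u)\eta\quad\text{on }(0,\infty)\times\mathbb R^d,\qquad E[\eta(t,x)\eta(s,y)]=\delta_0(t-s)f(x-y).\tag{1}$$

Let $\mu$ be the spectral measure of $f$. When $u$ is Gaussian, Maruyama's theorem [Ma] characterizes spatial ergodicity and mixing in terms of $\mu$. We prove the corresponding characterization for the nonlinear equation.

### 1.1 Previous results

- **Chen, Khoshnevisan, Nualart and Pu** [CKNP] take $b=0$, $u(0)\equiv1$ and $\sigma$ Lipschitz. For $f\ge0$ satisfying Dalang's condition, they prove that $u(t)$ is ergodic if $\mu\{0\}=0$. For such $f$ this means that $\mu$ has no atoms (Theorem 1.1). They also give a sufficient condition for mixing (Corollary 9.1). They prove necessity only for constant $\sigma$. They treat signed $f$ when $f=h*\tilde h$ and $h$ satisfies an integrability condition (Theorem 1.3, Corollary 9.4). Nualart and Zheng [NZ] prove ergodicity for wave equations.
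- **Mueller and Pu** [MP] go beyond Lipschitz coefficients for space-time white noise with $d=1$, $b=0$ and $\sigma(u)=u^\gamma$. Using association, they prove ergodicity for $\gamma=\frac12$ and $\gamma\in(\frac34,1)$. For the other $\gamma\in(0,1)$ they prove that some solution is ergodic.
- **Joseph, Khoshnevisan, Kim and Mueller** [JKKM] obtain invariant measures for Lipschitz $\sigma$ under a weak-noise condition. They prove that these are spatially ergodic under a stronger condition (Theorem 10.1). Their Conjecture 1 says that the stronger condition is not optimal, but that the weak-noise condition alone does not suffice.

This paper proves necessity for nonlinear $\sigma$. It also proves sufficiency with no regularity of the coefficients and no sign condition on $f$, and it adds higher-order mixing and entropy to the classification.

For strong solutions, sufficiency can also be deduced from the classical theory of Gaussian systems, since $u$ is then a factor of the noise. That argument is unavailable for weak solutions, which need not be functions of the noise.

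### 1.2 Setting

**The noise.** Put $\mathcal D=C_c^\infty(\mathbb R^d)$ and $\hat\phi(\xi)=\int e^{i\xi\cdot y}\phi(y)\,dy$. Normalize $\mu$ by $f(\phi)=\int\hat\phi\,d\mu$. We assume that $\mu$ is symmetric and that

$$\sup_\xi\mu(\xi+[0,1]^d)<\infty.$$

This holds whenever $f$ is a locally finite signed measure, and hence in every case of [CKNP]. Indeed, choose $\phi\in\mathcal D$ with $|\hat\phi|\ge1$ on $[0,1]^d$, put $\tilde\phi(x)=\phi(-x)$, and note that $\int|\hat\phi(\cdot-\xi)|^2d\mu\le\int|\phi*\tilde\phi|\,d|f|$.

Let $\mathcal H$ be the real Hilbert space $\{h\in L^2(\mu):h(-\xi)=\overline{h(\xi)}\}$, and put $V_xh(\xi)=e^{ix\cdot\xi}h(\xi)$. If $v$ is supported in a compact set $K$, then

$$\|\hat v\|_{\mathcal H}\le C_K\|v\|_{L^2}.\tag{2}$$

To see this, take $\psi\in\mathcal D$ equal to $1$ on $K$ and integrate the bound $|\hat v|^2\le C|\hat\psi|*|\hat v|^2$ against $\mu$.

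Call $\mu$ *Rajchman* if $\int e^{ix\cdot\xi}g\,d\mu\to0$ as $|x|\to\infty$ for every $g\in L^1(\mu)$. Equivalently, $f*\phi$ vanishes at infinity for every $\phi\in\mathcal D$. By density of trigonometric polynomials it suffices to check one strictly positive $g$. So under Dalang's condition this is the mixing condition of [CKNP].

**Solutions.** Let $b,\sigma:\mathbb R\to\mathbb R$ be Borel. Let $u$ be the coordinate process on the Polish space $\Omega^\circ=C([0,\infty);H^{-d-2}_{\rm loc})$, with shifts $\theta_xu=u(\cdot,\cdot+x)$. We set $\sigma(v)=0$ unless both $v$ and $\sigma\circ v$ lie in $L^2_{\rm loc}$, and likewise for $b$. Write

$$\Sigma_s\phi=\big(\phi\,\sigma(u(s))\big)^{\wedge}\in\mathcal H .$$

A *solution* is a law $P$ on $\Omega^\circ$ with the following two properties.

**(S1)** $u(s)$ is a function $ds\,dP$-a.e., and for all $t$ and all compact $K$,
$$E\int_0^t\big\|\,|u(s)|+|b\circ u(s)|+|\sigma\circ u(s)|\,\big\|_{L^2(K)}^4\,ds<\infty .$$

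**(S2)** For each $\phi\in\mathcal D$, the process
$$M_t(\phi)=\langle u(t)-u(0),\phi\rangle-\int_0^t\big(\tfrac12\langle u(s),\Delta\phi\rangle+\langle b(u(s)),\phi\rangle\big)ds$$
is a martingale with quadratic variation $\int_0^t\|\Sigma_s\phi\|_{\mathcal H}^2\,ds$.

The usual random-field solutions fit this definition. They satisfy (S2) by stochastic Fubini. They have versions in $\Omega^\circ$ by (2), because $\phi\mapsto\phi v$ has Hilbert–Schmidt norm at most $C\|v\|_{L^2(K)}$ as a map from $H_0^{d+2}(K)$ to $L^2$.

A solution is *stationary* if it is shift invariant. It is *extremal* if the only solution $P'\le2P$ with the same initial law is $P$.

Suppose the initial law is stationary, and the solution is **unique in law** within some shift-invariant class defined by almost sure path properties and finiteness of moments. Such a class is closed under passing to $P'\le2P$. The solution is therefore stationary and extremal.

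A time $t>0$ is *admissible* for a stationary solution if $u(t),\sigma\circ u(t)\in L^2_{\rm loc}$ a.s. and, with norms taken in $L^2([0,1]^d)$,

$$0<E\|\sigma(u(t))\|^2<\infty,\qquad \lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_{t-\varepsilon}^tE\|\sigma(u(s))-\sigma(u(t))\|^2ds=0.\tag{3}$$

By Lebesgue's differentiation theorem, almost every $t$ with $P\{\sigma(u(t))\ne0\}>0$ is admissible.

**Ergodic notions.** Ergodicity and mixing refer to the spatial action of $\mathbb R^d$. *Mixing of order $n$* means that $E\prod_{i=1}^nF_i\circ\theta_{x_i}\to\prod_iEF_i$ for bounded $F_i$ as $\min_{i\ne j}|x_i-x_j|\to\infty$.

Entropy and the Bernoulli property refer to the subgroup $\mathbb Z^d$. *Completely positive entropy* (CPE, the Kolmogorov property) means that every nontrivial finite partition generates a process of positive entropy. A deterministic field has all these properties trivially. All of them pass from $P$ to the law of $u(t)$.

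### 1.3 Results

**Theorem A (sufficiency).** *Let $P$ be a stationary extremal solution with initial law $\nu$.*

1. *If $\mu$ has no atoms and $\nu$ is ergodic (respectively, weakly mixing), then so is $P$.*
2. *If $\mu$ is Rajchman and $\nu$ is mixing of order $n$, then so is $P$.*
3. *If $\mu$ is absolutely continuous and $\nu$ has CPE, then so does $P$.*

**Theorem B (necessity).** *Let $P$ be any stationary solution, and let $t$ be admissible.*

1. *If $u(t)$ is ergodic, then $\mu$ has no atoms.*
2. *If $u(t)$ is mixing, then $\mu$ is Rajchman.*
3. *If $u(t)$ has CPE, then $\mu$ is absolutely continuous.*
4. *If $u(t)$ has zero entropy, then $\mu$ is singular.*

**Theorem C (without uniqueness).** *Let $u(0)$ be a fixed constant, and suppose $\mu$ has no atoms. Then almost every ergodic component of a stationary solution is a solution. In particular, an ergodic solution exists whenever a stationary one does. The ergodic solutions are exactly the extreme points of the set of stationary solutions.*

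Let $p_s$ be the heat kernel of $\frac12\Delta$. When $f$ is a locally finite signed measure, put $k(s)=\int p_{2s}\,d|f|$ and consider the condition

$$\int_0^\infty e^{-\lambda s}k(s)\,ds<\infty\quad\text{for some }\lambda>0.\tag{D}$$

For $f\ge0$ this is Dalang's condition. It also holds in the signed setting of [CKNP], by their Lemma 3.5, and for every bounded $f$. The next statement therefore covers both of their settings.

**Corollary 1.** *Assume (D). Let $b=0$ and $u(0)\equiv1$, and let $\sigma$ be Lipschitz with $\sigma(1)\ne0$. Then for each $t>0$ the mild solution satisfies:*

- *(a) $u(t)$ is ergodic $\iff$ it is weakly mixing $\iff$ $\mu$ has no atoms.*
- *(b) $u(t)$ is mixing $\iff$ it is mixing of all orders $\iff$ $\mu$ is Rajchman.*
- *(c) $u(t)$ has CPE $\iff$ $\mu$ is absolutely continuous.*
- *(d) $u(t)$ is Bernoulli $\iff$ $\mu$ is absolutely continuous.*
- *(e) $u(t)$ has zero entropy $\iff$ $\mu$ is singular.*

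If $\sigma(1)=0$ then $u\equiv1$, so the classification is complete. For signed $f$, the condition $\mu\{0\}=0$ does not give ergodicity: the correlation $f(x)=\cos x_1$ is a counterexample for every such $\sigma$.

**Corollary 2.** *Let $b=0$ and $u(0)\equiv1$, and let $\sigma$ be continuous, of linear growth, with $\sigma(1)\neq0$. Suppose there is exactly one solution under which $u$ is jointly continuous and $\sup_{s\le t,\,x}E\,u(s,x)^4<\infty$ for all $t$. Then (a), (b) and (c) hold for each $t>0$. The same is true with a Borel drift $b$ if $\sigma$ has no zeros.*

**Corollary 3.** *Let $b=0$, $f\ge0$ and $\sigma$ be Lipschitz. Assume the weak-noise condition*
$$\kappa:=\int_0^\infty k(s)\,ds<\infty,\qquad \mathrm{Lip}(\sigma)^2\kappa<1.$$
*Then for each $c\in\mathbb R$, the limit law of $u(t)$ as $t\to\infty$, started from $u(0)\equiv c$, is spatially weakly mixing, and hence ergodic.*

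Up to the normalization of the Laplacian, this hypothesis is condition (1.5) of [JKKM]. So the first half of their Conjecture 1 is true and the second half is false.

**Examples.** Take space-time white noise with $d=1$ and constant initial data. Duality gives uniqueness in law in two cases:

- nonnegative solutions with $\sigma(u)=\sqrt u$ and $b=0$ (see [MP]);
- $[0,1]$-valued solutions of the stochastic Fisher–KPP equation, with $\sigma(u)=\sqrt{u(1-u)}$ and $b(u)=cu(1-u)$ [Sh].

By Theorem A, both space-time fields are mixing of all orders and have CPE.

Weak limits of solutions with Lipschitz coefficients are stationary. Theorem C therefore applies whenever existence is proved by that approximation, which includes all the exponents in [MP].

Some uniqueness hypothesis is needed in Theorem A, because the average of two distinct stationary solutions is never ergodic. We do not obtain rates of mixing, and we do not know whether (d) and (e) extend to weak solutions.

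## 2. Equivariant martingale representation

A *noise system* consists of:

- a filtered probability space satisfying the usual conditions;
- a measure-preserving action $(\theta_x)$ that leaves each $\mathcal F_t$ invariant, such that $U_xF=F\circ\theta_x$ is strongly continuous on $L^2$;
- a cylindrical $(\mathcal F_t)$-Brownian motion $W$ on $\mathcal H$ with $U_xW_t(h)=W_t(V_xh)$.

The law of the time integral of $\eta$ on $\Omega^\circ$ gives the *canonical* noise system.

Let $\Lambda$ be the space of predictable $\mathcal H$-valued processes with $\|H\|_\Lambda^2=E\int_0^\infty\|H_s\|^2ds<\infty$. Let $I(H)=\int_0^\infty H\,dW$. Checking on elementary processes gives

$$U_xI(H)=I(T_xH),\qquad (T_xH)_s:=V_x(H_s\circ\theta_x).\tag{4}$$

The next lemma is an equivariant form of two classical results. The first is the passage from a martingale problem to a weak solution. The second is the theorem of Douglas [Do] and Jacod and Yor [JY] that extremality gives martingale representation.

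**Lemma 1.** *Every stationary solution can be realized as an adapted process on a noise system, with $u\circ\theta_x=u(\cdot,\cdot+x)$ and $M_t(\phi)=I(1_{[0,t]}\Sigma\phi)$. If the solution is extremal, every bounded measurable function $F$ of $u$ has the form*

$$F=E[F\mid u(0)]+I(H),\qquad H\in\Lambda.\tag{5}$$

*Proof.* **Construction of $W$.** Work first on $(\Omega^\circ,P)$ with the augmented canonical filtration. Fix a countable, $\mathbb Q$-linear, sequentially dense set $\mathcal D_0\subset\mathcal D$. Let $\pi_s$ be the orthogonal projection of $\mathcal H$ onto the closure of $\{\Sigma_s\phi:\phi\in\mathcal D\}$. Gram–Schmidt along $\mathcal D_0$ shows that $\pi$ is predictable.

Consider the processes $Z1_{(s,t]}\Sigma\phi$, with $Z$ bounded and $\mathcal F_s$-measurable. They span a dense subspace of the square-integrable predictable processes $H$ with $\pi H=H$. Indeed, if such an $H$ is orthogonal to all of them, then $\langle H,\Sigma\phi\rangle=0$ a.e. for each $\phi\in\mathcal D_0$, so $H=0$.

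By (S2), the map
$$J(Z1_{(s,t]}\Sigma\phi)=Z\,(M_t(\phi)-M_s(\phi))$$
extends to an isometry on that space. By approximation, $J_t(H)=J(1_{[0,t]}H)$ is a continuous martingale with quadratic variation $\int_0^t\|H_s\|^2ds$.

Writing $\phi^x=\phi(\cdot-x)$, we have $U_xM(\phi)=M(\phi^x)$ and $T_x(\Sigma\phi)=\Sigma\phi^x$. Hence $U_xJ=JT_x$ and $T_x\pi=\pi T_x$.

Now take the product with an independent canonical noise $W'$, use the diagonal shifts, and set
$$W_t(h)=J_t(\pi h)+\int_0^t(h-\pi_sh)\,dW'_s .$$
This is linear in $h$ and has quadratic variation $t\|h\|^2$. By Lévy's theorem it is a cylindrical Brownian motion, and it is equivariant by the identities above. For integrands defined on $\Omega^\circ$, approximation by elementary processes gives $I(H)=J(\pi H)+\int(H-\pi H)\,dW'$. In particular, $I(1_{[0,t]}\Sigma\phi)=M_t(\phi)$.

Stationarity was used only for equivariance. So every solution is the law of a weak solution in the usual sense.

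**Density in $L^1$.** Suppose $P$ is extremal. Let $\mathcal K$ be the linear span of the bounded functions of $u(0)$ and the variables $Z(M_t(\phi)-M_s(\phi))$ on $\Omega^\circ$.

If $\mathcal K$ were not dense in $L^1(P)$, some $G$ with $\|G\|_\infty=1$ would annihilate it. Then $P'=(1+G)P$ would be a probability measure with $P'\le2P$, $P'\neq P$ and the same initial law. Each $M(\phi)$ would be a $P'$-martingale. Its quadratic variation, being a limit in probability, would be unchanged. So $P'$ would be a solution, contradicting extremality.

**From $L^1$ to $L^2$.** We may assume that $E[F\mid u(0)]=0$. Approximate $F$ in $L^1$ by elements of $\mathcal K$ and subtract their conditional expectations given $u(0)$. This gives $I(H^n)\to F$ in $L^1$.

Put $N^n_t=E[I(H^n)\mid\mathcal F_t]$ and $N_t=E[F\mid\mathcal F_t]$. By Doob's maximal inequality, $\sup_t|N^n_t-N_t|\to0$ in probability. Thus $N$ is continuous and $N_0=0$.

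Let $\tau_n$ be the first time that $|N^n-N|$ reaches $1$. Then $I(1_{[0,\tau_n]}H^n)$ is bounded by $1+\|F\|_\infty$, and it equals $I(H^n)$ with probability tending to one. It therefore converges to $F$ in $L^2$. Since $I(\Lambda)$ is closed in $L^2$, (5) follows. ∎

## 3. Sufficiency

In [CKNP], covariances are bounded using the Clark–Ocone formula and estimates of its integrand. Here we use only the existence of an integrand.

For $H,H'\in\Lambda$ put
$$\beta_{H,H'}(x)=E\int_0^\infty|\langle H_s,(T_xH')_s\rangle_{\mathcal H}|\,ds .$$

**Lemma 2.** *If $\mu$ has no atoms, the average of $\beta_{H,H'}$ over $[-R,R]^d$ tends to $0$ as $R\to\infty$. If $\mu$ is Rajchman, then $\beta_{H,H'}(x)\to0$ as $|x|\to\infty$.*

*Proof.* The function $\beta$ is subadditive in each of $H,H'$ and is bounded by $\|H\|_\Lambda\|H'\|_\Lambda$. By density it suffices to treat $H=ah$ and $H'=a'h'$, where $a,a'$ are scalar processes and $h,h'\in\mathcal H$. In that case
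$$\beta_{H,H'}(x)\le\|a\|_{L^2(ds\,dP)}\,\|a'\|_{L^2(ds\,dP)}\,\Big|\int e^{ix\cdot\xi}h'\bar h\,d\mu\Big| .$$
The first claim follows from Wiener's lemma, and the second from the definition of a Rajchman measure. ∎

Write $\mu=\mu_{ac}+\mu_{sing}$. Let $\mathcal H_{ac}\subset\mathcal H$ consist of the functions that vanish $\mu_{sing}$-a.e.

**Lemma 3.** *In a noise system, let $\alpha$ be a finite partition that generates a process of zero entropy. Then $E[1_AI(H)]=0$ for every $A\in\alpha$ and every $\mathcal H_{ac}$-valued $H\in\Lambda$.*

*Proof.* Let $g$ be the density of $\mu_{ac}$. The formula $\widehat{\iota h}=(2\pi)^{d/2}\sqrt g\,h$ defines an isometry $\iota:\mathcal H_{ac}\to L^2(\mathbb R^d)$ that turns $V_x$ into translation by $x$.

Enlarge the system by an independent space-time white noise $B'$, and set
$$B_t(\psi)=W_t(\iota^*\psi)+B'_t(\psi-\iota\iota^*\psi).$$
Then $B$ is an equivariant space-time white noise for the product filtration, and $W(h)=B(\iota h)$ for $h\in\mathcal H_{ac}$.

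Let $X=B_t(\psi)-B_s(\psi)$, where $s<t$ and $\psi$ has compact support. By density, it suffices to show that $X$ is independent of $\alpha\vee\mathcal F_s$. Indeed, this gives $E[1_AZX]=0$ for every bounded $\mathcal F_s$-measurable $Z$.

Let $\gamma$ be a finite partition determined by $X$. Choose an integer $L$ larger than the diameter of the support of $\psi$. For $n\in L\{1,\dots,N\}^d$, let $\alpha_n$ and $\gamma_n$ be the shifted partitions. The $\gamma_n$ are independent and identically distributed, and they are jointly independent of $\mathcal F_s$. With $\mathrm{Ent}$ denoting Shannon entropy,
$$\begin{aligned}N^d\,\mathrm{Ent}(\gamma)=\mathrm{Ent}\Big(\bigvee_n\gamma_n\,\Big|\,\mathcal F_s\Big)&\le\mathrm{Ent}\Big(\bigvee_n\alpha_n\Big)+\sum_n\mathrm{Ent}(\gamma_n\mid\alpha_n\vee\mathcal F_s)\\&=o(N^d)+N^d\,\mathrm{Ent}(\gamma\mid\alpha\vee\mathcal F_s).\end{aligned}$$
The last step uses the zero entropy of $\alpha$ and the shift invariance of $\mathcal F_s$.

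Thus $\mathrm{Ent}(\gamma\mid\alpha\vee\mathcal F_s)=\mathrm{Ent}(\gamma)$ for every such $\gamma$. This is the required independence. ∎

**Proof of Theorem A.** Use the realization of Lemma 1. Let $F_1,\dots,F_n$ be functions of $u$ with $|F_i|\le1$, and write $F_i=F_i^0+I(H^i)$ as in (5).

The martingale $N^i_t=E[U_{x_i}F_i\mid\mathcal F_t]$ is bounded by $1$ and starts at $U_{x_i}F_i^0$. By (4), its integrand is $T_{x_i}H^i$. Itô's formula shows that the drift of $\prod_iN^i$ is
$$\sum_{i<j}\Big(\prod_{l\ne i,j}N^l\Big)\langle T_{x_i}H^i,T_{x_j}H^j\rangle_{\mathcal H}.$$
Taking expectations and using stationarity gives

$$\Big|E\prod_iU_{x_i}F_i-E\prod_iU_{x_i}F^0_i\Big|\le\sum_{i<j}\beta_{H^i,H^j}(x_j-x_i).\tag{6}$$

Ergodicity means that the averages of $x\mapsto\mathrm{Cov}(F_1,U_xF_2)$ tend to zero. Weak mixing means the same for the absolute value of this covariance. Since the $F_i^0$ are functions of $u(0)$, part 1 follows from Lemma 2 and (6) with $n=2$. Part 2 follows from Lemma 2 and (6) for general $n$.

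For part 3 we have $\mathcal H=\mathcal H_{ac}$. Let $\alpha$ be a finite partition, determined by $u$, that generates a process of zero entropy. For $A\in\alpha$ write $1_A=E[1_A\mid u(0)]+I(H)$. Lemma 3 gives $\|H\|_\Lambda^2=E[1_AI(H)]=0$. So $\alpha$ is determined by $u(0)$, and it is trivial because $\nu$ has CPE. ∎

**Remark.** This proof used only (5). In the canonical noise system, Itô's representation theorem gives $F=EF+I(H)$ for every bounded $F$. So the conclusions of Theorem A, with trivial $\nu$, hold for that system and all its factors.

**Proof of Theorem C.** Let $P$ be a stationary solution. Let $\mathcal I$ be the invariant σ-field of $\Omega^\circ$, and let $P_\omega=P(\cdot\mid\mathcal I)(\omega)$ be the ergodic components.

Let $Y=Z(M_t(\phi)-M_s(\phi))$, where $Z$ is a bounded function of the path up to time $s$. By the first part of Lemma 1, $Y=I(H)$ for some $H\in\Lambda$. Hence $|E[Y\,U_xY]|\le\beta_{H,H}(x)$. The mean ergodic theorem and Lemma 2 then give

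$$E[Y\mid\mathcal I]=0.\tag{7}$$

Apply (7) with $\phi\in\mathcal D_0$, rational $s<t$, and $Z$ ranging over the indicators of a countable generating algebra. For almost every $\omega$, each $M(\phi)$ with $\phi\in\mathcal D_0$ is then a $P_\omega$-martingale at rational times. By continuity it is a martingale at all times.

Condition (S1) and the initial condition also pass to almost every $P_\omega$. So does the formula for the quadratic variation, because it is a $P$-a.s. limit along a deterministic sequence of partitions.

Finally, let $\phi_n\in\mathcal D_0$ tend to $\phi$ in $\mathcal D$. Then $M_t(\phi_n)\to M_t(\phi)$ pathwise, and also in $L^2(P_\omega)$ by (2). So (S2) holds under $P_\omega$ for every $\phi$, and $P_\omega$ is a solution.

If $A\in\mathcal I$ and $0<P(A)<1$, then (7) shows that $P(\cdot\mid A)$ and $P(\cdot\mid A^c)$ are distinct stationary solutions. So a non-ergodic stationary solution is not extreme. Conversely, an ergodic law is extreme among all stationary laws. ∎

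## 4. Necessity

Fix a stationary solution, realized as in Lemma 1, and an admissible time $t$. The idea is that the noise entering just before time $t$ is visible in the spectrum of $u(t)$.

Write $U_x=\int e^{ix\cdot\xi}\,\Pi(d\xi)$ on complex $L^2(P)$. For $H\in\Lambda$ and Borel $A\subset\mathbb R^d$,

$$\|\Pi(A)I(H)\|_2^2=\int_0^\infty\!\!\int\|\Pi(A-\xi)H_s(\xi)\|_2^2\,\mu(d\xi)\,ds.\tag{8}$$

Indeed, both sides are finite measures in $A$, and by (4) both have Fourier transform $x\mapsto\langle T_xH,H\rangle_\Lambda$.

A *cylinder function* is $F(v)=\Phi(\langle v,\phi_1\rangle,\dots,\langle v,\phi_m\rangle)$, with $\Phi\in C_b^2$ real and $\phi_j\in\mathcal D$. Define
$$D_\xi F(v)=\sum_j\partial_j\Phi(\langle v,\phi_1\rangle,\dots,\langle v,\phi_m\rangle)\int e^{i\xi\cdot y}\phi_j(y)\sigma(v(y))\,dy .$$
Let $DF(v)\in\mathcal H$ be the function $\xi\mapsto D_\xi F(v)$. The operator $D_\xi$ obeys the Leibniz rule, and

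$$D_\xi(F\circ\theta_y)=e^{i\xi\cdot y}(D_\xi F)\circ\theta_y.\tag{9}$$

When no argument is shown, $F$ and $D_\xi F$ are evaluated at $u(t)$.

Put $H^\varepsilon_s=1_{(t-\varepsilon,t]}(s)\,DF(u(s))$. Itô's formula gives

$$F=F(u(t-\varepsilon))+I(H^\varepsilon)+R_\varepsilon,\qquad\|R_\varepsilon\|_2^2=o(\varepsilon).\tag{10}$$

Here $R_\varepsilon=\int_{t-\varepsilon}^t\ell_s\,ds$ collects the drift and the Itô correction. By (S1) and (2), $E\int_0^t\ell_s^2\,ds<\infty$, so the bound on $R_\varepsilon$ follows from Cauchy–Schwarz.

Moreover, (2), (3), path continuity and dominated convergence give

$$\frac1\varepsilon\int_{t-\varepsilon}^tE\|DF(u(s))-DF(u(t))\|^2_{\mathcal H}\,ds\to0.\tag{11}$$

**Lemma 4.** *If $\Pi(A)F$ is a constant, then $\Pi(A-\xi)D_\xi F=0$ for $\mu$-a.e. $\xi$. In particular, $E[D_\xi F]=0$ for $\mu$-a.e. $\xi\in A$.*

*Proof.* The operator $E_\varepsilon=E[\,\cdot\mid\mathcal F_{t-\varepsilon}]$ commutes with every $U_x$, and hence with $\Pi(A)$. Applying $(1-E_\varepsilon)\Pi(A)$ to (10) gives
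$$\|\Pi(A)I(H^\varepsilon)\|_2^2\le\|R_\varepsilon\|_2^2=o(\varepsilon).$$
Divide by $\varepsilon$ and use (8) and (11). This yields $\int\|\Pi(A-\xi)D_\xi F\|_2^2\,\mu(d\xi)=0$.

If $\xi\in A$, then $0\in A-\xi$ and $\Pi(A-\xi)1=1$. This gives the second claim. ∎

**Lemma 5.** *There are cylinder functions $F_n$ and a random variable $S\ge0$ with $ES>0$ such that $D_\xi F_n\to S$ in $L^2$ for every $\xi$.*

*Proof.* Let $v(x)$ be the upper limit of the averages of $u(t)$ over the balls $B(x,1/m)$, or $0$ if that limit is infinite. Then $v=u(t)$ a.e. and $v(x)=v(0)\circ\theta_x$.

By Fubini's theorem and stationarity, $0$ is a.s. a Lebesgue point of $v$. For the same reasons, (3) gives $0<E\sigma(v(0))^2<\infty$. The map $x\mapsto\sigma(v(x))=U_x\sigma(v(0))$ is continuous in $L^2$.

Let $\phi_m$ be standard mollifiers and let $g\in C_b^2(\mathbb R)$. The preceding facts show that, as $m\to\infty$,
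$$D_\xi\big[g(\langle\cdot,\phi_m\rangle)\big]\to g'(v(0))\,\sigma(v(0))$$
in $L^2$, locally uniformly in $\xi$.

Choose $g_n$ with $g_n'\in C_c^\infty(\mathbb R)$, $|g_n'|\le1$, and $g_n'(v(0))\to\operatorname{sgn}\sigma(v(0))$ in probability. A diagonal choice of $m$ proves the lemma with $S=|\sigma(v(0))|$. ∎

**Proof of Theorem B.** Let $(G_j)$ be an orthonormal basis of the centered square-integrable functions of $u(t)$. Put
$$\varsigma(A)=\sum_j2^{-j}\|\Pi(A)G_j\|_2^2 .$$
If $\varsigma(A)=0$, then $\Pi(A)F_n$ is constant for all $n$. Lemma 4 gives $E[D_\xi F_n]=0$ for all $n$ and $\mu$-a.e. $\xi\in A$. But $E[D_\xi F_n]\to ES>0$ for every $\xi$, so $\mu(A)=0$. Therefore

$$\mu\ll\varsigma.\tag{12}$$

**Part 2.** If $u(t)$ is mixing, the Fourier transform of $\varsigma$ vanishes at infinity. Trigonometric polynomials are dense in $L^1(\varsigma)$, so the same holds for every finite complex measure that is absolutely continuous with respect to $\varsigma$. By (12), $\mu$ is Rajchman.

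**Part 3.** A CPE action of $\mathbb Z^d$ has Lebesgue spectrum on the orthogonal complement of the constants [Ka, DG]. So the image of $\varsigma$ in $\mathbb R^d/2\pi\mathbb Z^d$ is absolutely continuous. Hence $\varsigma$ is absolutely continuous, and by (12) so is $\mu$.

**Part 4.** By Lemma 3, every cylinder function $F$ of $u(t)$ is orthogonal to $W_t(h)-W_{t-\varepsilon}(h)$ for each $h\in\mathcal H_{ac}$. By (10) and (11), their inner product equals $\varepsilon E\langle DF,h\rangle+o(\varepsilon)$. Thus $E[D_\xi F]=0$ for $\mu_{ac}$-a.e. $\xi$. Lemma 5 then forces $\mu_{ac}=0$.

**Part 1.** Let $u(t)$ be ergodic. Then $\varsigma\{0\}=0$, so $\mu\{0\}=0$. An ergodic system can have nonzero eigenvalues, so the other atoms need a further argument.

Suppose $\mu\{\xi\}>0$ for some $\xi\ne0$. By (12), there is a nonzero function $\chi$ of $u(t)$ with $U_y\chi=e^{i\xi\cdot y}\chi$. By ergodicity we may take $|\chi|=1$, and $\chi$ spans this eigenspace among the functions of $u(t)$. The law of $\chi$ is rotation invariant, so it is uniform on the unit circle.

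Take $F=F_n$ with $n$ so large that $E[D_\xi F]\ne0$. We have $\Pi(\{\xi\})F=a\chi$, where $a=E[\bar\chi F]$. Lemma 4 with $A=\{\xi\}$ shows that $a\ne0$.

Fix $y$ and consider the cylinder function $G=F\cdot(F\circ\theta_y)$. By ergodicity, $\Pi(\{0\})G$ is constant. Since $\xi$ is an atom of $\mu$, Lemma 4 gives $\Pi(\{-\xi\})D_\xi G=0$. Hence $E[\chi D_\xi G]=0$. By the Leibniz rule and (9), this reads
$$E\big[\chi\,D_\xi F\cdot e^{-i\xi\cdot y}U_yF\big]+E\big[\chi F\cdot U_yD_\xi F\big]=0 .$$

Average over $y\in[-R,R]^d$ and let $R\to\infty$. In $L^2$, the averages of $e^{-i\xi\cdot y}U_yF$ tend to $a\chi$, and those of $U_yD_\xi F$ tend to $E[D_\xi F]$. Since $F$ is real, $E[\chi F]=\bar a$. We obtain
$$a\,E[\chi^2D_\xi F]+\bar a\,E[D_\xi F]=0 .$$

As $a\neq0$, it follows that $|E[\chi^2D_\xi F_n]|=|E[D_\xi F_n]|$ for all large $n$. Letting $n\to\infty$ gives
$$|E[\chi^2S]|=ES>0 .$$
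Equality in the triangle inequality forces $\chi^2$ to be a.s. constant on $\{S>0\}$. This is impossible, because $\chi$ is uniform on the circle. ∎

## 5. Proofs of the corollaries

Under (D), the Burkholder and Minkowski inequalities give, for predictable $Z$ and $q\ge2$,

$$\Big\|\int_0^t\!\!\int p_{t-s}(x-y)Z(s,y)\,\eta(ds\,dy)\Big\|_q^2\le c_q\int_0^tk(t-s)\sup_y\|Z(s,y)\|_q^2\,ds,\tag{13}$$

with $c_2=1$. For $q=2$ this also holds for Hilbert-valued $Z$.

**Proof of Corollary 1.** The standard Picard iteration based on (13) (see [Da] and [CKNP, §5]) constructs the mild solution on the canonical noise system. This solution is equivariant and $L^2$-continuous, has mean $1$, and has moments that are bounded on bounded time intervals.

*Necessity.* By Theorem B, it suffices to show that every $t>0$ is admissible. The limit in (3) follows from $L^2$-continuity. It remains to show that $\sigma(u(t,0))$ is not a.s. zero.

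Let $a_n(t)$ be the supremum over $x$ of the mean squared norm of the Malliavin derivative of the $n$th Picard iterate at $(t,x)$. On bounded time intervals, (13) gives
$$a_{n+1}(t)\le C\int_0^tk(t-s)(1+a_n(s))\,ds .$$
Multiplying by $e^{-\lambda t}$ with $\lambda$ large shows that $\sup_na_n(t)<\infty$. Hence $u(t,0)\in\mathbb D^{1,2}$, as in [CKNP, Theorem 6.4].

Suppose $\sigma(u(t,0))=0$ a.s. Since $\sigma(1)\neq0$, the variable $u(t,0)$ then avoids a neighbourhood of $1$. The chain rule gives $1_{\{u(t,0)>1\}}\in\mathbb D^{1,2}$. An event whose indicator lies in $\mathbb D^{1,2}$ has probability $0$ or $1$ [Nu, §1.2]. This contradicts $Eu(t,0)=1$.

*Sufficiency.* For (a), (b) and (c), apply the Remark in §3.

For (d), suppose $\mu$ is absolutely continuous. The proof of Lemma 3 exhibits $W$, and hence $u$, as a factor of space-time white noise. That noise is i.i.d. over unit cubes, and factors of Bernoulli shifts over $\mathbb Z^d$ are Bernoulli [OW]. Conversely, Bernoulli shifts have CPE.

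For (e), suppose $\mu$ is singular. Each Gaussian field $(W_t(V_nh))_{n\in\mathbb Z^d}$ then has singular spectral measure, and therefore zero entropy [R]. Countably many such fields generate the noise. So the noise and all its factors have zero entropy. ∎

**Proof of Corollary 2.** The solution is stationary and extremal, so Theorem A gives sufficiency.

Each property of $u(t)$ in (a), (b) and (c) implies ergodicity. For necessity it is therefore enough to show that $t$ is admissible whenever $u(t)$ is ergodic. The limit in (3) follows from continuity and uniform integrability. Positivity in (3) is clear if $\sigma$ has no zeros.

Now let $b=0$, and suppose that $\sigma(u(t))=0$ a.s. By continuity, $u(t,\cdot)$ never takes the value $1$. So it is either everywhere greater than $1$ or everywhere less than $1$. By ergodicity, one of these alternatives holds almost surely. But (S2) and stationarity give $Eu(t,0)=1$, a contradiction. ∎

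**Proof of Corollary 3.** We use the standard pull-back construction. Let $L=\mathrm{Lip}(\sigma)$. Extend the noise to all real times, and let $u_a$ be the solution started from $c$ at time $-a$.

For every $\delta>0$ we have $\sigma(z)^2\le C_\delta+(1+\delta)L^2z^2$. Since $L^2\kappa<1$, (13) bounds $E\,u_a(t,x)^2$ uniformly in $a$, $t$ and $x$. Hence
$$w(r)=\sup_{a'>a}\,\sup_xE|u_{a'}(r-a,x)-u_a(r-a,x)|^2$$
is bounded. By time homogeneity it does not depend on $a$.

Subtract the two mild equations and split the stochastic integral at time $-a$. The two pieces are orthogonal, so (13) gives
$$w(r)\le C\int_r^\infty k(s)\,ds+L^2\int_0^rk(s)\,w(r-s)\,ds .$$
Thus $\limsup_{r\to\infty}w(r)\le L^2\kappa\limsup_{r\to\infty}w(r)$, and so $w(r)\to0$.

Taking $r=a$, we see that $u_a(0,x)$ converges in $L^2$ as $a\to\infty$ to a field $X(x)$. Since $u_a(0,\cdot)$ has the law of $u(a,\cdot)$, the law of $X$ is the limit law in the statement. Also $X(x)=X(0)\circ\theta_x$ a.s. So $X$ is a factor of the noise on $(-\infty,0]$. After reflecting time, that noise is the canonical noise system.

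Finally, $\kappa=\int|\xi|^{-2}\mu(d\xi)<\infty$ gives $\mu\{0\}=0$. Since $f\ge0$, the measure $\mu$ has no atoms [CKNP, Theorem 1.1(4)]. By the Remark in §3, $X$ is weakly mixing. ∎
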